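# Graded K-theory from matrix factorizations: a short proof of the Aretz–Stehouwer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aretz and Stehouwer proved that the Atiyah–Bott–Shapiro cofibre defines a multiplicative, Morita-functorial K-theory of graded Banach algebras, in which Clifford algebras act by suspension once the Bott class is inverted. We give a short proof. The cofibre is itself the K-theory of a simplicial additive category with an ordinary tensor product, so no higher coherences have to be constructed. Periodicity then follows from the Toeplitz extension and one computation with 2×2 matrices. No form of Bott periodicity is assumed.

## 1. Introduction

### The theorem

An *algebra* is a unital real $\mathbb Z/2$-graded Banach algebra, and *ungraded* means trivially graded. The symbol $\otimes$ denotes the completed projective tensor product, with Koszul signs. Let $C_\pm$ be generated by one odd element of square $\pm1$, and put $\mathrm{Cl}_{r,s}=C_+^{\otimes r}\otimes C_-^{\otimes s}$. Let $\mathcal P(A)$ be the category of finitely generated projective graded left $A$-modules and even maps.

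Let $\mathcal B$ be the symmetric monoidal $(2,1)$-category of algebras in which a morphism $A\to B$ is a graded Banach $(B,A)$-bimodule lying in $\mathcal P(B)$. A *homotopy* is a morphism $A\to C([0,1];B)$. Let $\mathcal B_\infty$ be the localization of $\mathcal B$ at the homotopy equivalences. A functor is *homotopy invariant* if it inverts these, or equivalently if it inverts every $B\to C([0,1];B)$.

A *Milnor square* is a pullback of homomorphisms $A=A_1\times_{A_0}A_2$ with $A_1\to A_0$ onto. A *contractive colimit* is a filtered system of contractive homomorphisms $\phi_{ij}$ with a cocone $\phi_i:A_i\to A$ such that the images have dense union and $\|\phi_ia\|=\lim_j\|\phi_{ij}a\|$.

Let $k^{C_2}_A$ be the group completion of
$$\mathcal M(A)=\coprod_{[M]\in\mathcal P(A)}B\mathrm{Aut}(M)$$
under $\oplus$, where $\mathrm{Aut}(M)$ has the norm topology. For ungraded $A$, ungraded modules give $\mathcal P^0(A)$, $\mathcal M^0(A)$ and $k_A$ in the same way. Write $ko=k_{\mathbb R}$. Following [AS], put
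$$k^{\rm ABS}_A=\operatorname{cofib}\big(k^{C_2}_{A\otimes C_-}\xrightarrow{\text{forget}}k^{C_2}_A\big),\qquad K^{\rm gr}_A=k^{\rm ABS}_A[\beta^{-1}],$$
where the Bott class $\beta$ generates $\pi_8ko\cong\mathbb Z$. (We recompute this group in §5.)

**Theorem** (Aretz–Stehouwer).

1. *The functors $k^{\rm ABS}:\mathcal B_\infty\to\mathrm{Sp}_{\ge0}$ and $K^{\rm gr}:\mathcal B_\infty\to\mathrm{Mod}(KO)$ are well defined and have lax symmetric monoidal structures for which $k^{C_2}\to k^{\rm ABS}\to K^{\rm gr}$ are monoidal.*
2. *On ungraded algebras, $k^{\rm ABS}\simeq k$ as lax symmetric monoidal functors.*
3. *Both functors preserve contractive colimits, and $K^{\rm gr}$ takes Milnor squares to pullbacks.*
4. *There is a natural equivalence of $KO$-modules $K^{\rm gr}_{A\otimes \mathrm{Cl}_{r,s}}\simeq\Sigma^{r-s}K^{\rm gr}_A$.*
5. *For a generator $\alpha\in\pi_1k^{\rm ABS}_{C_+}$, the maps*
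$$\cdot\,\alpha:\pi_nk^{\rm ABS}_A\to\pi_{n+1}k^{\rm ABS}_{A\otimes C_+}\qquad\text{and}\qquad \pi_nk^{\rm ABS}_A\to\pi_nK^{\rm gr}_A$$
*are bijective for $n\ge1$ and injective for $n=0$.*

Parts 1–4 are Theorem B of [AS], and part 5 is its connective refinement. Their Theorems A and C are recovered in Lemma 1 and §6.

### Previous proofs

The quotient of Clifford modules is due to Atiyah, Bott and Shapiro [ABS]. Periodicity for Banach algebras, on the level of groups and spaces, is due to Wood [Wo], Karoubi [Ka] and van Daele [vD]. For graded C\*-algebras there are multiplicative spectra built from bivariant K-theory; see [BL, Da].

The only proof of the full theorem that I know is the one in [AS], on which the sequel [Ar] builds. It has two main parts.

* For multiplicativity, a Smith ideal is constructed from a zigzag of topological operads. It is transported by the Clifford functor and by wrong-way functoriality, and its cofibre is taken with respect to Day convolution.
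* For periodicity, a theorem on fibres of group completions and a rectification argument translate multiplication by $\alpha$ into Karoubi's triples. The proof then invokes [Ka, Theorem 2.2.2], which rests on Fourier approximation and linearization.

### What is new

Both parts are replaced.

* In §3 we realize $k^{\rm ABS}_A$ as the direct-sum K-theory of an explicit simplicial additive category. It is multiplicative because a positive function plus a nonnegative function is positive.
* In this model one sees directly that the Möbius and Hopf bundles are multiples of $\alpha$. In §4 we deduce periodicity for all graded Banach algebras from this, using two Mayer–Vietoris sequences. Karoubi's theorem is not used.

The theorem asserts the existence of a multiplicative structure, and I do not compare the one built here with that of [AS]. The material in §2 is standard, and proofs are included for completeness.

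Several ideas are borrowed. Matrix factorizations are due to Eisenbud [Ei], and their tensor product to Yoshino [Yo]. For their relation to [ABS], see Brown [Br]. Discarding a summand on which an odd operator becomes invertible is in the spirit of the configuration models [Se, HST]. The Toeplitz index, and the use of commutativity to make a one-sided inverse two-sided, come from Atiyah [At2] and Cuntz [Cu]. Deducing real periodicity from the circle with complex conjugation goes back to [At1].

### Facts used without proof

**(F1)** The functor $K(\mathcal C)=(\mathcal C^{\cong},\oplus)^{\rm gp}$ on additive categories is lax symmetric monoidal: it coherently takes multi-additive functors to multilinear maps of spectra [GGN, §8]. It preserves finite products and filtered colimits, hence direct sums. Geometric realization of simplicial spectra is symmetric monoidal.

**(F2)** Localization at a $\otimes$-stable class of morphisms is symmetric monoidal. Lax symmetric monoidal functors that invert the class descend, as do monoidal transformations between them [NS, Appendix A]. This applies to $\mathcal B_\infty$, since homotopies can be tensored using $C([0,1];B)\otimes A\to C([0,1];B\otimes A)$.

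**(F3)** Let $m$ be a point of an $E_\infty$-monoid such that every component is a summand of a multiple of $m$. If the telescope of addition of $m$ has abelian fundamental groups, it is the group completion [Ni, Proposition 6].

**(F4)** For a Milnor square of rings, finitely generated projective $A$-modules are equivalent to pairs of such modules over $A_1$ and $A_2$ with an isomorphism over $A_0$ [Mi, §2].

**(F5)** In a Banach algebra, close idempotents are homotopic and homotopic idempotents are conjugate. A surjection induces a Serre fibration of unit groups. The group $\pi_0\mathrm{GL}(A)$ is abelian. These are elementary; cf. [Bl, §§3–4].

**(F6)** As graded algebras, $\mathrm{Cl}_{1,1}\cong\mathrm{End}(\mathbb R^{1|1})$ and $\mathrm{Cl}_{8,0}\cong\mathrm{End}(\mathbb R^{8|8})$. So both are equivalent to $\mathbb R$ in $\mathcal B$.

**(F7)** Let $T$ be the real C\*-algebra generated by the unilateral shift $v$ on $\ell^2(\mathbb N;\mathbb R)$. It contains the compact operators $\mathbb K$, and
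$$T/\mathbb K\cong S:=\{g\in C(S^1;\mathbb C): g(\bar z)=\overline{g(z)}\}.$$
Toeplitz operators give a bounded linear section of $T\to S$. This is the conjugation-fixed part of the usual Toeplitz extension [Co].

## 2. Topological K-theory of module categories

Let $\mathcal P_n(A)$ have the same objects as $\mathcal P(A)$, with morphisms the continuous maps $\Delta^n\to\mathrm{Hom}_A(M,M')$. Define $\mathcal P^0_n(A)$ likewise, and put
$$p(A)=|K\mathcal P_\bullet(A)|,\qquad k(A)=|K\mathcal P^0_\bullet(A)|.$$
We have $|\mathcal P_\bullet(A)^{\cong}|=\mathcal M(A)$, and group completion commutes with realization. Hence $p(A)=k^{C_2}_A$, and similarly $k(A)=k_A$. By (F1), tensor products of modules make both functors lax symmetric monoidal and functorial in bimodules.

By (F5), an idempotent matrix over $C(\Delta^n;A)$ is conjugate to a constant one. So the fully faithful functor $M\mapsto C(\Delta^n;M)$ is an equivalence
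$$\mathcal P_n(A)\simeq\mathcal P(C(\Delta^n;A)).\tag{1}$$

For an $n$-simplex $\tau$ of the simplicial interval, let $t_\tau:\Delta^n\to[0,1]$ be the corresponding affine map.

**Lemma 1.**

(a) *The functors $p$ and $k$ are the initial homotopy invariant functors under $K\mathcal P$ and $K\mathcal P^0$, respectively. This holds with either homomorphisms or bimodules as morphisms.*

(b) *They take Milnor squares to pullbacks of connective spectra.*

(c) *They preserve contractive colimits.*

*Proof.* (a) For a functor $\Phi$ to spaces or spectra, put $L\Phi(A)=|\Phi(C(\Delta^\bullet;A))|$. A bimodule $N$ acts here through $C(\Delta^\bullet;N)$. A homotopy of homomorphisms $h_t$ gives the simplicial homotopy
$$a\longmapsto\big(x\mapsto h_{t_\tau(x)}(a(x))\big).$$
Thus $L\Phi$ inverts $B\to C([0,1];B)$, and is homotopy invariant.

If $\Phi$ is homotopy invariant, then $\Phi\to L\Phi$ is an equivalence. The two maps $L\Phi\to LL\Phi$ differ by exchanging the two simplices, so both are equivalences. Hence $L$ is the reflection onto homotopy invariant functors [Lu, Proposition 5.2.7.4]. By (1), $p=L(K\mathcal P)$ and $k=L(K\mathcal P^0)$.

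For (b) and (c) it suffices to treat $k$, because graded $A$-modules are ungraded $A\rtimes\mathbb Z/2$-modules. For (c), first make the grading involution $\epsilon$ isometric by passing to the norm $\max(\|a\|,\|\epsilon a\|)$. With sum norms, both $-\rtimes\mathbb Z/2$ and $-\otimes C_-$ then preserve contractive colimits.

(b) Fix $M_i\in\mathcal P^0(A_i)$ for $i=1,2$, and let $\bar M_i$ be their extensions to $A_0$. Over these components, the homotopy pullback of the spaces $\mathcal M^0(A_i)$ is the homotopy quotient of $\mathrm{Iso}(\bar M_1,\bar M_2)$ by $\mathrm{Aut}M_1\times\mathrm{Aut}M_2$.

The map $\mathrm{End}M_1\to\mathrm{End}\bar M_1$ is onto. So the orbits are open and the orbit maps are Serre fibrations. The homotopy quotient is therefore the disjoint union, over the orbits, of the classifying spaces of the stabilizers. By (F4), the orbits are the isomorphism classes of $A$-modules inducing $M_1$ and $M_2$, and the stabilizers are their automorphism groups. So $\mathcal M^0$ takes the square to a pullback.

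By (F3) and (F5), $\Omega^\infty k(A)$ is the telescope of $\mathcal M^0(A)$ along $\oplus A$, namely $K_0(A)\times B\mathrm{GL}(A)$. Telescopes commute with pullbacks.

(c) For compact $X$, the functor $C(X;M_r(-))$ preserves contractive colimits, by partitions of unity and Dini's theorem.

An invertible element of a colimit and its inverse can be approximated at some stage. At a later stage both products of the approximations are close to $1$, so the approximations are invertible. Likewise an idempotent is approximated at some stage by an element $a$ with $a^2-a$ small, and then
$$\tfrac12+(a-\tfrac12)\big(1+4(a^2-a)\big)^{-1/2}$$
is an idempotent close to $a$. Close invertibles are homotopic, as are close idempotents.

Taking $X$ to be a point or a sphere proves surjectivity on $K_0$ and $\pi_*\mathrm{GL}$. Taking the product of these spaces with an interval proves injectivity. ∎

Together with (1) and the monoidality of $k$, this is Theorem A of [AS].

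## 3. The multiplicative model

An *odd operator* on $M\in\mathcal P(A)$ is a parity-reversing linear map $F$ with $F(am)=(-1)^{|a|}aF(m)$. Objects of $\mathcal P(A\otimes C_-)$ are the same as pairs $(M,F)$ with $F^2=-1$. Such a pair is indeed projective: if $f$ generates $C_-$, then $m\mapsto\frac12(1\otimes m-f\otimes Fm)$ splits the action map $C_-\otimes M\to M$.

We now let the square of $F$ vary. For a continuous function $\lambda:\Delta^n\to[0,\infty)$, define a category $\mathrm{MF}_\lambda(A)$. An object is a module $M\in\mathcal P(A)$ with a continuous family of odd operators $F(x)$, $x\in\Delta^n$, satisfying
$$F(x)^2=-\lambda(x).$$
The morphisms are those of $\mathcal P_n(A)$ that commute with the operators. Put
$$\mathcal R_n(A)=\bigoplus_{\lambda}\mathrm{MF}_\lambda(A).$$
Thus an object is a module decomposed into finitely many summands, each with an operator and a *label* $\lambda$. Morphisms preserve labels.

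There are three operations, defined summand by summand. Summands that acquire the same label are merged.

* A simplicial operator $\theta:\Delta^m\to\Delta^n$ gives $(M,F\circ\theta)$, with label $\lambda\circ\theta$.
* A bimodule $N$ gives $(N\otimes_AM,1\otimes F)$, with label $\lambda$.
* The product $\mathcal R_n(A)\times\mathcal R_n(A')\to\mathcal R_n(A\otimes A')$ is
$$(M,F)\otimes(M',F')=(M\otimes M',\,F\otimes1+1\otimes F').$$
Its label is $\lambda+\lambda'$, because $F\otimes1$ and $1\otimes F'$ anticommute. The unit is $(\mathbb R,0)$.

The usual associativity, unit, symmetry and interchange isomorphisms for modules and bimodules preserve labels and commute with these operators. Their coherence identities are identities between module maps, so they continue to hold. Hence $\mathcal R_\bullet$ is a lax symmetric monoidal functor from $\mathcal B$ to simplicial additive categories.

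Let $\mathcal I_n\subset\mathcal R_n$ be the sum over the nowhere vanishing $\lambda$. It is preserved by simplicial operators, by bimodules, and by products with arbitrary objects. So all the structure passes to the quotient by the morphisms that factor through $\mathcal I_n$:
$$\mathcal Q_n(A)=\mathcal R_n(A)/\mathcal I_n(A)\ \simeq\bigoplus_{\lambda\text{ has a zero}}\mathrm{MF}_\lambda(A).$$
Define
$$q(A)=|K\mathcal Q_\bullet(A)|,\qquad q_n(A)=\pi_nq(A).$$
By (F1), $q:\mathcal B\to\mathrm{Sp}_{\geq 0}$ is lax symmetric monoidal. The functor $j(M)=(M,0)$ gives a monoidal transformation $p\to q$.

**Proposition 2.** *There is a cofibre sequence, natural in $A\in\mathcal B$,*
$$p(A\otimes C_-)\xrightarrow{\text{forget}}p(A)\xrightarrow{\ j\ }q(A).$$

*Proof.* In each degree $\mathcal R_n\simeq\mathcal I_n\oplus\mathcal Q_n$. Hence $|K\mathcal I_\bullet|\to|K\mathcal R_\bullet|\to q$ is a cofibre sequence. We identify its first two terms.

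Let $u:\mathcal R_\bullet\to\mathcal P_\bullet$ forget labels and operators. Then $uj=\mathrm{id}$. The formula $(M,F)\mapsto(M,t_\tau F)$, with label $t_\tau^2\lambda$, is a simplicial homotopy from $ju$ to the identity. So $u$ and $j$ identify $|K\mathcal R_\bullet(A)|$ with $p(A)$.

For nowhere vanishing $\lambda$, rescaling $F$ to $\lambda^{-1/2}F$ identifies $\mathrm{MF}_\lambda(A)$ with $\mathrm{MF}_1(A)$, compatibly with simplicial operators. By (1) for $A$ and for $A\otimes C_-$, the inclusion of constant operators $\mathcal P_n(A\otimes C_-)\to\mathrm{MF}_1(A)$ is an equivalence. Therefore
$$|K\mathcal I_\bullet(A)|\simeq|\mathrm{Sing}(0,\infty)|_+\wedge p(A\otimes C_-).$$
Since $(0,\infty)$ is contractible, the inclusion of $p(A\otimes C_-)$ at $\lambda=1$ is an equivalence. Its composite with $u$ is the forgetful map. ∎

So $q=k^{\rm ABS}$. By Lemma 1, $q$ is homotopy invariant and preserves contractive colimits. It preserves finite products because $p$ does. By (F2), $q$ and $p\to q$ descend monoidally to $\mathcal B_\infty$.

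**Excision.** Given a Milnor square, compare $p(A)$ with the pullback of the other three corners in all spectra. By Lemma 1(b), the cofibre of the comparison map is concentrated in degree $-1$. By Proposition 2, the corresponding cofibre for $q$ is concentrated in degrees $-1$ and $0$. Thus
$$q(A)\to q(A_1)\times_{q(A_0)}q(A_2)\ \text{ is bijective on }\pi_{\ge1}\text{ and injective on }\pi_0.\tag{2}$$

**Ungraded algebras.** For ungraded $A$, taking even and odd parts gives $p(A)=k(A)\oplus k(A)$. Taking even parts gives $p(A\otimes C_-)=k(A)$, and the forgetful map is the diagonal. So the monoidal transformation $k\to p\to q$ is an equivalence. This proves part 2.

The inverse $d$ is explicit. The difference $[M_0]-[M_1]$ defines a map $|K\mathcal R_\bullet|\to k$. The natural isomorphism $F:M_0\to M_1$ gives a nullhomotopy of it on $|K\mathcal I_\bullet|$. The resulting map $d:q\to k$ is left inverse, hence inverse, to $k\to q$.

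**Cycles.** Let $X=[-1,1]^n$. Let $F$ be a continuous family of odd operators on $M\in\mathcal P(A)$, indexed by $X$, with $F^2=-\lambda$. Suppose $\lambda\ge0$ on $X$ and $\lambda>0$ on $\partial X$.

Restricting $F$ to a singular simplex of $X$ gives an object of $\mathcal Q_\bullet(A)$, which is a zero object if the simplex lies in $\partial X$. We obtain a pointed map $\mathrm{Sing}X/\mathrm{Sing}\,\partial X\to\mathcal Q_\bullet(A)^{\cong}$, and so a class $[M,F]\in q_n(A)$. Since the product is defined degreewise,
$$[M,F]\,[M',F']=[M\otimes M',\,F\otimes1+1\otimes F'],\tag{3}$$
where the right side is indexed by the product of the cubes.

Suppose $A$ is ungraded, $M_0=M_1=A$ and $n\geq1$. Then $d[M,F]$ is given by the constant map $[A]-[A]$ on $X$, trivialized on $\partial X$ by $F:M_0\to M_1$. Up to sign, it is therefore the element of $\pi_nk(A)=\pi_{n-1}\mathrm{GL}(A)$ with this clutching function.

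## 4. Periodicity

Consider the anticommuting odd matrices
$$E=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$$
on $\mathbb R^{1|1}$. Let $V_+$ be $\mathbb R^{1|1}$ with $C_+$ acting by $E$, so that $J$ is an odd operator on $V_+$. Let $V_-$ be $\mathbb R^{1|1}$ with $C_-$ acting by $J$, so that $E$ is an odd operator on $V_-$. Define
$$\alpha=[V_+,\,tJ]\in q_1(C_+),\qquad t\in[-1,1].$$
Fix a Morita equivalence $C_-\otimes C_+\simeq\mathbb R$. We use it to regard right multiplication by $\alpha$ as a map $q_n(A\otimes C_-)\to q_{n+1}(A)$.

**Lemma 3.** *The maps*
$$\cdot\,\alpha:q_0(C_-)\to q_1(\mathbb R),\qquad \cdot\,\alpha:q_1(\mathbb C\otimes C_-)\to q_2(\mathbb C)$$
*are onto. Moreover $q_0(\mathbb C\otimes C_-)=0$.*

*Proof.* The module $V_-\otimes V_+$ carries the anticommuting odd operators $E\otimes1$ and $1\otimes J$, of squares $1$ and $-1$. The Morita equivalence takes it to a space of dimension $1|1$ with two such operators $E'$ and $J'$. Choose a basis $w,E'w$ with $w$ even, and write $J'w=\varepsilon E'w$. Then $-w=J'^2w=-\varepsilon^2w$, so $\varepsilon=\pm1$.

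By (3), the classes $[V_-,0]\,\alpha$ and $[\mathbb C\otimes V_-,\,isE]\,\alpha$ have the clutching functions
$$\varepsilon t\ \text{ on }\partial[-1,1],\qquad is+\varepsilon t\ \text{ on }\partial[-1,1]^2.$$
The first changes sign, so it generates $q_1(\mathbb R)=\pi_0\mathrm{GL}(\mathbb R)=\mathbb Z/2$. The second has winding number $\pm1$, so it generates $q_2(\mathbb C)=\pi_1\mathrm{GL}(\mathbb C)=\mathbb Z$.

Finally, every object of $\mathcal P(\mathbb C\otimes C_-)$ is a sum of copies of $\mathbb C\otimes V_-$, which carries the odd operator $iE$ of square $-1$. So $q_0(\mathbb C\otimes C_-)=0$ by Proposition 2. ∎

Let $D=D_1\times_{D_0}D_2$ be a Milnor square of ungraded algebras in which $D_1\to D_0$ has a bounded linear section. It remains a Milnor square after tensoring with any $A$. Put
$$h^D_n(A)=\pi_n\Big(q(D_1\otimes A)\times_{q(D_0\otimes A)}q(D_2\otimes A)\Big).$$
There is an exact Mayer–Vietoris sequence
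$$q_{n+1}(D_0\otimes A)\xrightarrow{\partial}h^D_n(A)\to q_n(D_1\otimes A)\oplus q_n(D_2\otimes A)\to q_n(D_0\otimes A).$$
By (2), the comparison map $c:q_n(D\otimes A)\to h_n^D(A)$ is bijective for $n\ge1$ and injective for $n=0$.

The square of functors $q(D_i\otimes-)$ is a square of right modules over $q$. So there are associative products $h_n^D(A)\times q_m(B)\to h^D_{n+m}(A\otimes B)$. All the maps above are natural on $\mathcal B$ and commute with right multiplication.

We use two such squares:
$$\mathbb K^+=T\times_S\mathbb R,\qquad S=P\times_{\mathbb C}P.$$
Here $\mathbb K^+=\mathbb K+\mathbb R1$, and $P=\{g\in C([0,1];\mathbb C):g(0)\in\mathbb R\}$ maps to $\mathbb C$ by evaluation at $1$. The second square comes from restricting functions to the upper half circle and cutting it at $i$. The inclusion $\mathbb R\to P$ is a homotopy equivalence, by the homotopy $g(t)\mapsto g(st)$.

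**Proposition 4.** *The map $\cdot\,\alpha:q_n(A)\to q_{n+1}(A\otimes C_+)$ is injective for $n\ge0$ and surjective for $n\ge1$.*

*Proof.* **Step 1: the index map.** Let $e=1-vv^*\in\mathbb K$, a projection of rank one. We claim that
$$q_n(A)^2\to q_n(\mathbb K^+\otimes A),\qquad(x,x')\mapsto[e]x+[1]x'\tag{4}$$
is bijective. Replace $\mathbb K^+$ by its subalgebra $M_r(\mathbb R)+\mathbb R1\cong M_r(\mathbb R)\times\mathbb R$. The map is then bijective, since $q$ preserves finite products and Morita equivalences. These subalgebras have dense union, and passing to a dense subspace does not change the projective norm. So $\mathbb K^+\otimes A$ is the contractive colimit of their tensor products with $A$, and the claim follows.

Let $\rho$ be the first component of the inverse of (4). For $n\ge1$ define
$$\mathrm{ind}:\ h^S_{n+1}(A)\xrightarrow{c^{-1}}q_{n+1}(S\otimes A)\xrightarrow{\ \partial\ }h_n^{\mathbb K^+}(A)\xrightarrow{c^{-1}}q_n(\mathbb K^+\otimes A)\xrightarrow{\ \rho\ }q_n(A).$$
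This map is natural and commutes with right multiplication, since each factor does.

The class $[e]$ vanishes in $q_0(\mathbb R)$. It also vanishes in $q_0(T)=K_0(T)$, because $v^*v=1$ and $vv^*=1-e$. By exactness there is a class $z\in q_1(S)$ with $\partial z=c[e]$. Put $\zeta=cz\in h_1^S(\mathbb R)$. For $x\in q_n(A)$ we have $\zeta x=c(zx)$ and $\partial(zx)=c([e]x)$. Hence
$$\mathrm{ind}(\zeta x)=x\quad(n\ge1),\qquad\qquad \zeta x=0\ \Rightarrow\ x=0\quad(n\ge0).\tag{5}$$

**Step 2: $\zeta$ is a multiple of $\alpha$.** The second square, with $P\simeq\mathbb R$, gives a commutative diagram with exact rows:
$$\begin{array}{ccccccc}
q_1(\mathbb C\otimes C_-)&\to&h_0^S(C_-)&\to&q_0(C_-)^2&\to&q_0(\mathbb C\otimes C_-)=0\\
\downarrow\cdot\alpha&&\downarrow\cdot\alpha&&\downarrow\cdot\alpha\\
q_2(\mathbb C)&\to&h_1^S(\mathbb R)&\to&q_1(\mathbb R)^2.
\end{array}$$
The outer vertical maps are onto by Lemma 3, so the middle one is onto. Thus $\zeta=\gamma\alpha$ for some $\gamma\in h_0^S(C_-)$.

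**Step 3: Atiyah's trick.** Since $q$ is lax symmetric monoidal, $x\alpha$ and $\alpha x$ agree up to sign and exchange of the tensor factors. So $x\alpha=0$ implies $\zeta x=\gamma\alpha x=0$, and then $x=0$ by (5).

For surjectivity, let $B$ be any algebra and let $y\in q_{n+1}(B)$ with $n\ge1$. Put $x=\mathrm{ind}(\gamma y)\in q_n(C_-\otimes B)$. Under the equivalence $C_-\otimes B\otimes C_+\cong C_-\otimes C_+\otimes B\simeq B$,
$$x\alpha=\mathrm{ind}(\gamma y\alpha)=\pm\,\mathrm{ind}(\gamma\alpha y)=\pm\,\mathrm{ind}(\zeta y)=\pm y.$$
This proves surjectivity for $A=C_-\otimes B$. Every algebra $A$ is equivalent in $\mathcal B$ to one of this form, with $B=C_+\otimes A$. ∎

## 5. End of the proof

Taking even parts identifies $\mathcal P(C_+)$ with finite-dimensional real vector spaces. The algebra $C_+\otimes C_-\simeq\mathbb R$ has two simple graded modules, and both restrict to $V_+$. So $q(C_+)$ is the cofibre of the sum map $ko\oplus ko\to ko$, and $q_1(C_+)\cong\mathbb Z$. By Proposition 4 and (F6), multiplication by $\alpha^7$ is an isomorphism
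$$\mathbb Z\cong q_1(C_+)\to q_8(\mathrm{Cl}_{8,0})\cong\pi_8ko.$$
Write $\alpha^8=m\beta$. Multiplication by $\alpha^8$ is an isomorphism $\mathbb Z\cong\pi_8ko\to\pi_{16}ko$ whose image lies in $m\,\pi_{16}ko$. Hence $m=\pm1$. In particular, $\alpha$ generates $q_1(C_+)$.

It follows that $\beta:q_n(A)\to q_{n+8}(A)$ is bijective for $n\geq1$ and injective for $n=0$. With Proposition 4, this proves part 5.

Being lax symmetric monoidal, $q$ lifts to modules over $q(\mathbb R)=ko$. We have $K^{\rm gr}=KO\otimes_{ko}q$, where $KO=ko[\beta^{-1}]$. Base change is symmetric monoidal and preserves colimits. Together with §3, this proves part 1 and the colimit statement in part 3.

Inverting $\beta$ is exact and kills every module whose homotopy is bounded above. So it turns the map (2) into an equivalence, which completes part 3. By Proposition 4, it also turns multiplication by $\alpha$ into a natural equivalence of $KO$-modules
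$$\Sigma K^{\rm gr}_A\simeq K^{\rm gr}_{A\otimes C_+}.$$
Applying this to $A\otimes C_-$ gives $\Sigma K^{\rm gr}_{A\otimes C_-}\simeq K^{\rm gr}_A$. Iterating the two equivalences proves part 4. ∎

## 6. The Picard splitting

Let $\mathcal B_\infty^{\rm fd}\subset\mathcal B_\infty$ be the full subcategory of finite-dimensional semisimple algebras. We use two further known results.

* Every such algebra is a product of algebras Morita equivalent to real or complex Clifford algebras [Wa].
* The group $\pi_0\mathrm{Pic}(KO)$ is $\mathbb Z/8$, generated by $\Sigma KO$ (Hopkins; see [MS, §7]).

**Corollary** ([AS, Theorem C]). *The functor $K^{\rm gr}$ restricts to a symmetric monoidal functor $\mathrm{Pic}(\mathcal B^{\rm fd}_\infty)\to\mathrm{Pic}(KO)$. It is bijective on $\pi_0,\pi_1,\pi_2$, and its source has no higher homotopy. Hence*
$$\mathrm{Pic}(KO)\simeq\mathrm{Pic}(\mathcal B_\infty^{\rm fd})\times\tau_{\ge3}\mathrm{Pic}(KO).$$

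*Proof.* Apply the reflection $L$ of Lemma 1 to $\mathrm{Map}_{\mathcal B}(\mathbb R,-)=\mathcal P(-)^{\cong}$. The Yoneda lemma gives $\mathrm{Map}_{\mathcal B_\infty}(\mathbb R,A)\simeq\mathcal M(A)$.

Suppose $A\otimes A'\simeq\mathbb R$ in $\mathcal B_\infty^{\rm fd}$. Then
$$\mathcal M(A\otimes A')\simeq\mathcal M(\mathbb R)=\coprod_{a,b}BO(a)\times BO(b),$$
compatibly with sums and parity shift. A nontrivial product decomposition of $A$ would split $\mathbb N^2$ into two nonzero summands, each invariant under exchange of the coordinates. This is impossible. If $A$ were a complex algebra, all automorphism groups of objects of $\mathcal P(A\otimes A')$ would be connected, which is also impossible. So $A\simeq\mathrm{Cl}_{n,0}$ for some $0\le n<8$.

By §5, $K^{\rm gr}_{\mathrm{Cl}_{n,0}}$ is the free $KO$-module on $\alpha^n$. Thus $K^{\rm gr}$ is strong monoidal on these objects, and it is bijective on $\pi_0$.

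The automorphism space of $\mathbb R$ is $BO(1)\sqcup BO(1)\subset\mathcal M(\mathbb R)$, the space of even and odd lines. It maps to $\Omega^\infty KO$ by $M\mapsto[M_0]-[M_1]$. The odd line goes to $-1$, and the Möbius loop goes to the generator of $\pi_1KO$. This proves the claims about $\pi_1$, $\pi_2$ and higher homotopy. The product of our functor with $\tau_{\ge3}\mathrm{Pic}(KO)\to\mathrm{Pic}(KO)$ is then bijective on all homotopy groups. ∎
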